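\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\beq{\begin{equation}}
\def\eeq{\end{equation}}
\def\as{\alpha_s}
\def\ab{\bar\alpha}
\def\re{\mathop{\rm Re}}
\def\im{\mathop{\rm Im}}
\def\CC{{\cal C}}
\def\GG{{\cal G}}
\def\smp{\sigma_{\rm MP}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf Borel summation of soft gluon radiation\\[2mm] without higher twists}\\[1cm]
{\bf Abstract}
\end{center}

\noindent
The perturbative expansion of soft-gluon resummed cross sections diverges because of the Landau pole. Its Borel summation has so far relied on a cutoff in the inversion integral, that is, on an arbitrary higher twist term. We prove that the Borel integral exists with no cutoff, as an Abel limit, and that its value is exactly the minimal prescription. This holds at any logarithmic order, for partonic and hadronic threshold cross sections on both sides of the Landau pole, and for partonic transverse momentum distributions. In the threshold case we also determine the error due to a finite cutoff, and show that it is smaller than any power of $\Lambda/Q$ if the cutoff grows suitably with $Q$. Finally, for threshold observables with one soft scale we prove a uniqueness theorem, which characterizes the sum without reference to any summation method.

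\bigskip
\newpage

Soft gluon resummation~\cite{res} is carried out in terms of the variable $N$ which is Mellin conjugate to the scaling variable $x$. It yields functions of the strong coupling at a scale which decreases as $N$ grows, and these functions are singular at the Landau pole $N_L$. Each order of their expansion in $\as(Q^2)$ can be transformed back to $x$ space. The series so obtained diverges, however, and a prediction requires a way of summing it.

The most common choice is the minimal prescription (MP)~\cite{cmnt}, in which the Mellin inversion path leaves the Landau pole on its right. The series is asymptotic to the MP, and truncation at the smallest term reproduces it to better than any power of $\Lambda/Q$. On the other hand, the MP partonic cross section does not vanish in the unphysical region $x>1$. Forte, Ridolfi, Rojo and Ubiali~\cite{frru} proposed to use Borel summation instead. For the leading log splitting function they found a Borel transform which is entire, but grows factorially on the positive axis. They therefore cut off the inversion integral at a finite value $C$, and showed that this amounts to adding a higher twist term.

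This Borel prescription was later extended to hadronic cross sections at any logarithmic order~\cite{afr} and to transverse momentum distributions~\cite{bfr1}, and its treatment of subleading terms was refined~\cite{bfr2}. The cutoff is retained in all these works, so that one has to choose between power corrections and unphysical support. The two prescriptions are regarded as distinct and are compared numerically, most recently for thrust~\cite{bnrt}. In ref.~\cite{bnrt} the expansion coefficients are also computed numerically to high order, and it is remarked that their oscillation allows an unambiguous summation.

In this letter we show that the cutoff can be dispensed with. If the Borel integral is damped smoothly, the damping can be removed. The limit does not depend on the damping factor, within a class which we specify, and it equals the MP. The proof also gives the exact difference between the MP and the result with a cutoff. We then show that the sum is fixed by the perturbative coefficients, together with analyticity and a bound on the remainder. The damping we use is a variant of Lindel\"of's~\cite{hardy}. Summation methods and uniqueness criteria for coefficients which grow like $(\ln k)^k$ were developed in a general setting by Moroz~\cite{moroz}; see also ref.~\cite{ks}. Our uniqueness criterion is of the same kind as his, but we give a direct proof.

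We first describe the resummed expressions. Let
\beq
\ab=a\beta_0\as(Q^2),\qquad u=\ln N,\qquad L=-\ab u,\qquad N_L=e^{1/\ab},
\eeq
with $a=1$ for deep-inelastic scattering and $a=2$ for Drell-Yan, so that $N_L=(Q^2/\Lambda^2)^{1/a}$ at one loop. At any finite logarithmic order the Sudakov exponent for one soft scale has the form~\cite{cmnt,afr}
\beq
E=\sum_{j=0}^J\ab^{\,j-1}E_j(L),\qquad E_0=O(L^2),\quad E_1=O(L).
\label{expo}
\eeq
The $E_j$ are polynomials in $L$, $1/(1+L)$ and $\ln(1+L)$, because the terms of the expanded running coupling belong to this class, which is closed under products and integration. The physical anomalous dimension has the same form, with $E_0=0$. We let
\beq
\Sigma(\ab,u)=\sum_{k=1}^\infty P_k(u)\,\ab^k
\label{sigma}
\eeq
stand for either $E$ or $e^E-1$. The $P_k$ are polynomials in $u$.

We define $S(p,u)=\Sigma(1/p,u)$ and $U=1+|u|$. Since $1+L=(p-u)/p$, the function $S$ is analytic in $p$ outside the straight segment $[0,u]$, and it vanishes at infinity. Let $H_d$ be the counterclockwise contour formed by the points at distance $d\le1$ from this segment. Its length is at most $2\pi U$. On $H_d$ both $|p|$ and $|p-u|$ lie between $d$ and $U$. Hence $|p|^{\pm1}$, $|L|$ and $|1+L|^{\pm1}$ are at most $U/d$, while $|\ln(1+L)|\le\pi+\ln(U/d)$. It follows that, for suitable constants $K$ and $m\geq 1$,
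\beq
|S(p,u)|\le\exp\left[K(U/d)^m\right],\qquad p\in H_d,\quad 0<d\le1 .
\label{hyp}
\eeq

Until we come to uniqueness, we shall only use these properties of $S$. They hold in three further cases.
\begin{itemize}
\item Observables with a second scale, such as thrust, also contain $1+L/2$. Its zero lies on the segment, so eq.~(\ref{hyp}) is unchanged.
\item In refs.~\cite{afr,bfr1} the $N$-dependent part of $\Sigma$ is written as $\sum_k h_k(\ab)L^k$, and the Borel transform is taken at fixed $h_k$. This corresponds to $S=\sum_k h_k(-u/p)^k$, which satisfies eq.~(\ref{hyp}) with $K=O(1/\ab)$.
\item At parton level one may expand at fixed $\lambda=\ab\ln(1/t)<1$, where $t=\ln(1/x)$, as in refs.~\cite{frru,bnrt}. With $u'=\ln(tN)$ and $\ab'=\ab/(1-\lambda)$ one has $1+L=(1-\lambda)(1-\ab'u')$. The terms of $E$ which do not vanish as $\ab'\to0$ give a constant times a power of $N$, which can be absorbed in the function $q$ introduced below. The rest is again of the form~(\ref{expo}).
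\end{itemize}

The perturbative coefficients of the $x$-space observable and its MP are
\beq
\sigma_k=\int_\CC d\mu\,P_k(u),\qquad
\smp=\int_\CC d\mu\,\Sigma(\ab,u),\qquad
d\mu=\frac{dN}{2\pi i}\,q(N)\,e^{tN}.
\label{mp}
\eeq
Here $q(N)$ is the parton distribution or luminosity, held fixed as $\ab$ varies. As in ref.~\cite{cmnt}, the path is bent to the left, which does not affect any finite order. In the $u$ plane we take $\CC=\CC_-\cup\CC_+$. The half $\CC_+$ runs vertically from $u_0$ to $u_0+i\phi$, and then horizontally to $+\infty+i\phi$. The half $\CC_-$ is its mirror image, traversed towards $u_0$. The parameters satisfy
\beq
0\le u_0<1/\ab,\qquad \pi/2<\phi\le\pi .
\eeq

We assume that $q(N)$ is analytic and polynomially bounded for $|N|\geq e^{u_0}$, $|\arg N|\le\phi$. At parton level $q=1$, and we may take $u_0=0$, $\phi=\pi$. For finite sums of terms $x^{r}(1-x)^{s}$ and their convolutions any $\phi<\pi$ is allowed, with $e^{u_0}$ to the right of the poles. Setting $\rho=\re u$, we then have on $\CC$
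\beq
|d\mu|\le A\,\exp(-\kappa e^\rho)\,|du|\qquad\hbox{for any }\ 0<\kappa<t|\cos\phi| .
\label{meas}
\eeq
The letter $A$ denotes constants which may change from one formula to the next. The partonic result depends on $x$ only through $t$. The large-$x$ form used in refs.~\cite{frru,afr} is obtained by setting $t=1-x$, and we always compare prescriptions at the same $t$.

The Borel transform of the series $\sum_k\sigma_k\ab^k$, and the Borel prescription with cutoff $C$, are
\beq
B(w)=\sum_{k=1}^\infty\sigma_k\frac{w^{k-1}}{(k-1)!},\qquad
\sigma_{\rm B}(C)=\int_0^Cdw\,e^{-w/\ab}B(w).
\label{borel}
\eeq
Because $P_k=\oint_{H_d}\frac{dp}{2\pi i}\,p^{k-1}S$, the Borel transform of $\Sigma$ has the P\'olya representation
\beq
\hat\Sigma(w,u)\equiv\sum_{k=1}^\infty P_k(u)\frac{w^{k-1}}{(k-1)!}
=\oint_{H_d}\frac{dp}{2\pi i}\,e^{wp}S(p,u),
\label{polya}
\eeq
a form of which is used in refs.~\cite{afr,bfr1}. The choice $d=1$ gives
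\beq
|P_k|\le U^k\exp(KU^m).
\label{pk}
\eeq
We combine this with eq.~(\ref{meas}), with $U\le1+\phi+\rho$, and with the elementary inequality
\beq
s\rho-\kappa e^\rho\le s\ln\frac{s}{e\kappa},\qquad s\geq0,
\label{elem}
\eeq
to obtain, for all complex $w$,
\beq
\int_\CC|d\mu|\sum_{k=1}^\infty|P_k|\frac{|w|^{k-1}}{(k-1)!}
\le\exp\left[A(1+|w|)\ln(2+|w|)\right].
\label{growth}
\eeq
Thus $B$ is the sum of two entire functions, each bounded by the right-hand side of eq.~(\ref{growth}):
\beq
B=B_++B_-,\qquad B_\pm(w)=\int_{\CC_\pm}d\mu\,\hat\Sigma(w,u).
\label{split}
\eeq

The example of ref.~\cite{frru} shows why such a splitting helps. Up to normalization, it is $\Sigma=-\ln(1+L)$ with $q=1$. Then $\hat\Sigma=(N^w-1)/w$, and Hankel's formula gives
\beq
B(w)=-\frac{t^{-w-1}}{\Gamma(1-w)}
=-t^{-w-1}\,\Gamma(w)\,\frac{e^{i\pi w}-e^{-i\pi w}}{2\pi i}.
\label{bll}
\eeq
Both terms grow factorially along every ray in the open right half-plane. However, the first decreases in the positive imaginary direction, and the second in the negative one. For general $\Sigma$ we shall also need the damping due to $e^{-w/\ab}$, which is lost on the imaginary axis. We therefore use two paths which turn towards the imaginary direction only logarithmically:
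\beq
\GG_\pm:\quad w=X(y)\pm iy,\qquad X(y)=\frac{\nu y}{\ln(e+y)},\qquad y\geq0,\qquad \frac\pi2<\nu<\phi .
\label{path}
\eeq
Curves of this shape are familiar from the theory of difference equations~\cite{immink}.

We now estimate $B_\pm$ on these paths. In eq.~(\ref{polya}) we choose $d=(1+|w|)^{-1/(2m+1)}$, and we set $\eta=2m/(2m+1)<1$. On $H_d$ we have $\re(wp)\le\max(0,\re wu)+d|w|$, with $d|w|\le(1+|w|)^\eta$. Also, $K(U/d)^m\le K^2U^{2m}+(1+|w|)^\eta$. Therefore
\beq
|\hat\Sigma(w,u)|\le U\exp\left[\max(0,\re wu)+2(1+|w|)^\eta+K^2U^{2m}\right].
\label{hatbound}
\eeq
Take $w\in\GG_+$ and $u\in\CC_+$. On the vertical part of $\CC_+$ one has $\re wu\le u_0X$. On the horizontal part
\beq
\re wu=y\left[\frac{\nu\rho}{\ln(e+y)}-\phi\right].
\eeq
This can only be positive if $y<e^{\theta\rho}$, where $\theta=\nu/\phi<1$. In all cases, then,
\beq
\max(0,\re wu)\le u_0X(y)+\nu\rho\,e^{\theta\rho},
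\label{key}
\eeq
and the same holds for $\GG_-$ and $\CC_-$. This is the essential step: since $\theta<1$, the last term is overcome by the factor $\exp(-\kappa e^\rho)$ in the measure.

For later use we shift the path by any $C\geq0$. This adds at most $C\rho+2C^\eta$ to the exponent in eq.~(\ref{hatbound}). We apply eq.~(\ref{meas}) with a value $\kappa'$ slightly larger than $\kappa$, bound $C\rho-\kappa e^\rho$ by eq.~(\ref{elem}), and use $K^2U^{2m}\le K^4+U^{4m}$. What is left is the integral of $U\exp[U^{4m}+\nu\rho e^{\theta\rho}-(\kappa'-\kappa)e^\rho]$ along $\CC_\pm$, which converges. For $w\in\GG_\pm$ we get
\beq
\left|e^{-(C+w)/\ab}\right|\int_{\CC_\pm}|d\mu|\,|\hat\Sigma(C+w,u)|
\le A\,M(C)\,e^{-(1/\ab-u_0)X(y)+2(1+|w|)^\eta},
\label{main}
\eeq
where
\beq
M(C)=e^{K^4+2C^\eta}\left(\frac{C}{e\kappa N_L}\right)^C
\label{mdef}
\eeq
and $A$ does not depend on $w$, $C$, $K$ or $\ab$. Because $X\sim\nu y/\ln y$ and $\eta<1$, the right-hand side of eq.~(\ref{main}) decreases faster than any power of $y$.

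The Borel integrals of $B_\pm$ along $\GG_\pm$ thus converge absolutely. To compute them, fix $u$ with $\im u>0$ and consider
\beq
I(p)=\int_{\GG_+}dw\,e^{-wp}\,\hat\Sigma(w,u),\qquad \re p>0,\quad\im p\le0 .
\eeq
In this quadrant $|e^{-wp}|\le e^{-X\re p}$, and $\re wu<0$ for large $y$. By eq.~(\ref{hatbound}), $I(p)$ is continuous in the quadrant and analytic in its interior. On the ray $\arg p=-\pi/4$ one has $\re(wp)\geq|wp|/\sqrt2$. For $|p|>\sqrt2\,U$, eq.~(\ref{pk}) then allows term by term integration, which gives $I=\sum_kP_k\,p^{-k}=S(p,u)$. The segment $[0,u]$ does not meet the quadrant, so $I=S$ throughout it. In particular $I(1/\ab)=\Sigma(\ab,u)$.

The same argument applies to $\GG_-$ when $\im u<0$. We integrate over $u$ and exchange the order of integration, as permitted by eq.~(\ref{main}) with $C=0$. The result is
\beq
\smp=\int_{\GG_+}dw\,e^{-w/\ab}B_+(w)+\int_{\GG_-}dw\,e^{-w/\ab}B_-(w).
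\label{twopath}
\eeq

Equation~(\ref{twopath}) is not yet a summation of the series, because the splitting~(\ref{split}) was not defined in terms of the coefficients $\sigma_k$ alone. We now bring both integrals back to the real axis, where only $B$ appears. Let $D$ be the closed region between $\GG_+$ and $\GG_-$ which contains the positive axis. We call a family of damping factors $g_\epsilon(w)$, $0<\epsilon\le1$, {\it admissible} if
\begin{itemize}
\item[(i)] $g_\epsilon$ is analytic in $D$ and bounded there, uniformly in $\epsilon$;
\item[(ii)] $g_\epsilon(w)\to1$ as $\epsilon\to0$, for each $w\in D$;
\item[(iii)] for each $\epsilon$, $\ln|g_\epsilon(w)|/(w\ln w)\to-\infty$ as $w\to+\infty$ on the real axis.
\end{itemize}

Consider $F(w)=(1+w)^2g_\epsilon(w)e^{-w/\ab}B_+(w)$ in the upper half of $D$, which lies in the first quadrant. It is bounded on $\GG_+$ by (i) and eq.~(\ref{main}). It is bounded on the real axis by (iii) and eq.~(\ref{growth}). In between we use the Phragm\'en-Lindel\"of argument. For $\delta>0$, the factor $\exp[-\delta(e^{-i\pi/4}w)^{3/2}]$ has modulus at most $\exp[-\delta|w|^{3/2}\cos\frac{3\pi}8]$. By eq.~(\ref{growth}), its product with $F$ vanishes at infinity, and is therefore bounded by the supremum of $|F|$ on the boundary. Letting $\delta\to0$, we find that $F$ is bounded.

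Hence $g_\epsilon e^{-w/\ab}B_+=O(|w|^{-2})$ in this region, and its integrals along the real axis and along $\GG_+$ are equal. The same holds for $B_-$ and $\GG_-$, so that
\beq
\int_0^\infty dw\,g_\epsilon(w)\,e^{-w/\ab}B(w)=\sum_\pm\int_{\GG_\pm}dw\,g_\epsilon(w)\,e^{-w/\ab}B_\pm(w).
\label{deform}
\eeq
On the right-hand side we may let $\epsilon\to0$ by dominated convergence. Comparison with eq.~(\ref{twopath}) gives our main result. {\it At any logarithmic order, for every $0<x<1$ and every admissible damping,}
\beq
\lim_{\epsilon\to0}\int_0^\infty dw\,g_\epsilon(w)\,e^{-w/\ab}B(w)=\smp .
\label{result}
\eeq
No condition relates $t$ to $N_L$, so this holds below, at and above the $x$-space Landau pole $tN_L=1$.

It remains to exhibit an admissible family. We take
\beq
g_\epsilon(w)=e^{-\epsilon\,\Omega(w)},\qquad\Omega(w)=w\ln^\gamma(e+w),\qquad1<\gamma<\frac{2\phi}\pi,
\label{damp}
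\eeq
and choose $\nu$ between $\gamma\pi/2$ and $\phi$. Conditions (ii) and (iii) are evident. For $w$ in the upper half of $D$, with $r=|w|$ large,
\beq
0\le\arg w\le\frac\pi2-\arctan\frac\nu{\ln(e+r)},\qquad 0\le\arg\ln(e+w)\le\frac\pi{2\ln r}.
\eeq
Therefore $0\le\arg\Omega\le\pi/2-(\nu-\gamma\pi/2+o(1))/\ln r<\pi/2$, and symmetrically in the lower half. So $\re\Omega\geq0$ outside a compact subset of $D$, which proves (i). It also follows that $|g_\epsilon-1|\le A\epsilon|\Omega|$, so the limit~(\ref{result}) is approached with an error $O(\epsilon)$. The single choice $\gamma=3/2$ serves for all the processes and parametrizations mentioned above. Lindel\"of's value $\gamma=1$ is not sufficient: by eq.~(\ref{bll}), the damped integral then diverges for $\epsilon<1$.

By eq.~(\ref{growth}) and (iii), the damped integral can be computed term by term. Thus
\beq
\smp=\lim_{\epsilon\to0}\sum_{k=1}^\infty f_k(\epsilon)\,\sigma_k\,\ab^k,\qquad
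f_k(\epsilon)=\int_0^\infty dv\,\frac{v^{k-1}e^{-v}}{(k-1)!}\,g_\epsilon(\ab v),
\label{series}
\eeq
and the series converges absolutely for each $\epsilon$. The weights do not depend on $x$ or on the observable. For the damping~(\ref{damp}) they lie between zero and one, and they tend to one. They replace the truncated Gamma functions of refs.~\cite{frru,afr}, with the difference that the regulator can now be removed.

Each $\sigma_k$ is an ordinary convolution over the physical range of momentum fractions. Equation~(\ref{series}) therefore shows that the MP is determined by the parton distribution in that range. This is compatible with the support of the MP at $x>1$, because our assumption on $q(N)$ makes the parton distribution analytic for $0<x<1$.

We can now determine the effect of a finite cutoff. In eq.~(\ref{twopath}) we deform $\GG_\pm$ into the interval $[0,C]$ followed by the shifted path $C+\GG_\pm$. The horizontal segments which close the contours at large $y$ do not contribute, by eq.~(\ref{main}). The two integrals over $[0,C]$ add up to $\sigma_{\rm B}(C)$, and so
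\beq
\smp-\sigma_{\rm B}(C)=N_L^{-C}\sum_\pm\int_{\GG_\pm}dw\,e^{-w/\ab}B_\pm(C+w).
\label{diff}
\eeq
The higher twist term, which is given in refs.~\cite{frru,afr} by a divergent series, is here an absolutely convergent integral. By eq.~(\ref{main}), {\it for all $C\geq0$ and $1/\ab\geq u_0+1$,}
\beq
|\smp-\sigma_{\rm B}(C)|\le A\,e^{K^4+2C^\eta}\left(\frac{C}{e\kappa N_L}\right)^C,
\label{diffbound}
\eeq
{\it with $A$ independent of $C$ and $\ab$.}

Let $Q\to\infty$ at fixed $x$, recalling that $K$ is at most $O(\ln N_L)$. For $C=\kappa N_L$ the bound is $\exp[-\kappa N_L(1+o(1))]$. If one wants a cutoff which does not depend on $x$, the choice $C=\sqrt{N_L}$ gives $\exp[-\frac12\sqrt{N_L}\ln N_L\,(1+o(1))]$. With this choice the prescription of ref.~\cite{afr} is still a convolution over the physical region, but it differs from the MP by less than any power of $\Lambda/Q$. Physical support therefore does not require power corrections.

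In the example~(\ref{bll}) these results take a simple form. Let $W=tN_L$, which is $Q^2(1-x)/\Lambda^2$ for deep-inelastic scattering with $t=1-x$. The result of ref.~\cite{frru} is
\beq
R(W,C)\equiv t\,\sigma_{\rm B}(C)=-\int_0^Cdw\,\frac{W^{-w}}{\Gamma(1-w)}
=-\int\frac{d\zeta}{2\pi i\,\zeta}\,e^\zeta\,\frac{1-(\zeta/W)^C}{\ln(W/\zeta)},
\label{rll}
\eeq
where we have used Hankel's formula, with $\zeta=tN$ on the MP path. An integration by parts in eq.~(\ref{mp}) shows that $R(W)\equiv t\,\smp$ is the same integral without the term $(\zeta/W)^C$. We collapse the path onto the negative axis, $\zeta=ve^{\pm i\pi}$, and set $\ell=\ln(W/v)$. The sum of the divergent series of ref.~\cite{frru} is then
\beq
R(W)=-\lim_{\epsilon\to0}\int_0^\infty dw\,\frac{W^{-w}\,e^{-\epsilon w\ln^{3/2}(e+w)}}{\Gamma(1-w)}
=-\int_0^\infty\frac{dv}v\,\frac{e^{-v}}{\pi^2+\ell^2}.
\eeq
The last integral is a classical one, studied by Ramanujan~\cite{rama}. The cutoff error is
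\beq
R(W,C)-R(W)=\frac1{\pi W^C}\int_0^\infty dv\,v^{C-1}e^{-v}\,\frac{\pi\cos\pi C+\ell\sin\pi C}{\pi^2+\ell^2}.
\label{llerr}
\eeq
The last fraction has modulus at most $1/\pi$, so for all $W>0$ and $C>0$
\beq
|R(W,C)-R(W)|\le\frac{\Gamma(C)}{\pi^2\,W^C}.
\eeq
For integer $C$ the error has the sign of $(-1)^C$, so consecutive twists bracket the sum. The choice $C=1$ of ref.~\cite{frru} leaves an error which behaves as $-1/(W\ln^2W)$ at large $W$. The choice $C=W$ reduces it to $O(e^{-W}/\sqrt W)$.

Equation~(\ref{result}) still refers to a class of summation methods. We now characterize the sum independently of them. We consider the ordinary expansion~(\ref{sigma}) for one soft scale, so that $K$ and the $\sigma_k$ do not depend on $\ab$. Two properties of $\smp$ are needed.

The first is a bound on the remainder, which is a uniform version of the estimate of ref.~\cite{cmnt}. Let $1/\ab\geq u_0+2$ and $d=1/U$. The distance of the point $1/\ab$ from the segment $[0,u]$ is at least $2$ on the vertical part of $\CC$, and at least $\phi/(\ab|u|)$ on the horizontal parts. In both cases it is at least $2d$. Cauchy's formula gives
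\beq
\Sigma(\ab,u)-\sum_{k=1}^nP_k\,\ab^k=\oint_{H_d}\frac{dp}{2\pi i}\,S(p,u)\,\frac{(\ab p)^n}{1/\ab-p},
\eeq
and by eq.~(\ref{hyp}) the modulus of this is at most $(\ab U)^n\,U^2\exp(KU^{2m})$. Choose $0<c<\min(1,\kappa)$ and set $G=1+\phi-\ln c$. From $\rho\le\ln(n/c)+ce^\rho/n$ we get $U^n\le(\ln n+G)^n\exp(ce^\rho)$. Integration with eq.~(\ref{meas}) then yields
\beq
\Big|\smp-\sum_{k=1}^n\sigma_k\ab^k\Big|\le A\,\big[\ab\,(\ln n+G)\big]^n\qquad\hbox{for all }n\geq1,
\label{rem}
\eeq
with $A$ and $G$ independent of $n$ and $\ab$.

The second property is analyticity in $p=1/\ab$ in a half-strip
\beq
\re p>p_0,\qquad|\im p|<\psi,\qquad\hbox{with }\ \psi>\pi/2,
\label{strip}
\eeq
which at one loop is a sector of complex $Q^2$. Take $p_0=u_0+2$ and $\psi<\phi$. For $u\in\CC$, the difference $p-u$ then stays a fixed distance away from the half-line $(-\infty,0]$. We can thus continue $\Sigma$ from real $p$ by setting $\ln(1+L)=\ln(p-u)-\ln p$. The continued exponent satisfies $|E|\le A(|p|^m+U^m)$ for some $m$. By eq.~(\ref{meas}), $\smp$ is analytic in the half-strip and bounded there by $\exp(A|p|^m)$.

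Suppose now that another function has both properties, with the same $\sigma_k$ but possibly different constants. Let $h(p)$ be its difference from $\smp$, in a common half-strip. For large real $p$ we take $n$ to be the integer part of $e^{p-G-1}$. Equation~(\ref{rem}) gives
\beq
|h(p)|\le2A\,(1-1/p)^n\le2A\,e^{-n/p}.
\eeq
In the variable $z=e^{\pi p/(2\psi)}$, the function $\tilde h=h\,e^{-\sqrt z}$ is analytic and bounded in a half-plane $\re z\geq z_0$. On the real axis it decreases faster than any exponential, because $e^p=z^{2\psi/\pi}$ and $2\psi/\pi>1$.

For any $j>0$, the function $e^{j(z-z_0)}\tilde h$ is therefore bounded on the real axis and on the line $\re z=z_0$, and it grows at most exponentially elsewhere. By the Phragm\'en-Lindel\"of principle, applied to each of the two quadrants, it is bounded in the half-plane. It is then bounded by its supremum on the line $\re z=z_0$, which does not depend on $j$. Letting $j\to\infty$ gives $h=0$. We conclude that {\it the sum~(\ref{result}) is the only function which is analytic in a half-strip~(\ref{strip}), grows there at most like the exponential of a power of $|p|$, and obeys a bound of the form~(\ref{rem}).} For instance, the function~(\ref{rll}) at fixed $C$ has the required analyticity and growth, but it differs from the sum by eq.~(\ref{llerr}). It must therefore violate the bound~(\ref{rem}).

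Finally, we extend eq.~(\ref{result}) to partonic transverse momentum distributions at $q_T>0$. Here $u=\ln(bQ/b_0)$, where $b$ is the impact parameter and $b_0$ a constant. Also, $\ab=2\beta_0\as(Q^2)$ and $d\mu=Q^2\,bJ_0(bq_T)\,db$. The exponent has the form~(\ref{expo}), with $E_0=c_0[\ln(1+L)-L]$ and $c_0>0$, while the other $E_j$ are polynomials in $1/(1+L)$ and $\ln(1+L)$ only (see ref.~\cite{bfr1}).

We use the MP~\cite{lsv} in the following form. For $u>0$ one writes $J_0=\frac12(H_0^{(1)}+H_0^{(2)})$ and integrates the two terms outwards along $\CC_+$ and $\CC_-$ respectively, with $u_0=0$ and $\pi/2<\phi<\pi$. The asymptotic behaviour of the Hankel functions gives eq.~(\ref{meas}) for any $\kappa<(b_0q_T/Q)\sin\phi$. The proof of eq.~(\ref{result}) thus applies unchanged to this part of the integral. It remains to treat the real half-line $u<0$, where $|d\mu|\le Ae^{-2U}du$.

For $u<0$ we replace $H_d$ in eq.~(\ref{polya}) by the boundary of the region $|p|\le rU$, $\re p\le\delta$, with $\delta=1/(2\ab)$ and $r$ a large constant. On the straight side $\re L\geq0$ and $|L|\le U/\delta$. There the leading term
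\beq
p\,E_0(-u/p)=-c_0\int_0^{|u|}\frac{v\,dv}{p+v}
\eeq
has negative real part, and the other terms grow at most like a power of $\ln U$. (If the Borel transform is taken at fixed $h_k$, one uses $\re E_0\le c_0\ln|1+L|$ instead.) On the arc $|L|\le1/r$, so $|E|\le A+AU/r$. For large enough $r$ we thus have $|S|\le Ae^{U/2}$ on the whole contour, and
\beq
|\hat\Sigma(w,u)|\le A\,U\,e^{\delta w_0+3U/2}\qquad\hbox{for }\ |w-w_0|\le1/r,\quad w_0\geq0 .
\eeq
This is integrable against $e^{-2U}$. The contribution of $u<0$ to $B(w)$ is therefore analytic in a neighbourhood of the half-line $w\geq0$, and it is $O(e^{\delta w})$. Its Borel integral converges absolutely, so the damping can be removed. Integrating over $w$ first gives $\oint\frac{dp}{2\pi i}\,S/(1/\ab-p)=\Sigma(\ab,u)$, as required. This proves eq.~(\ref{result}) for the Borel transform of ref.~\cite{bfr1}, continued analytically along the positive axis.

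To conclude, the divergence which the Landau pole induces in soft gluon resummation can be summed with no higher twist term. The Borel integral has an Abel limit at every logarithmic order, and this limit is the minimal prescription. In the threshold case, the Borel prescriptions with a cutoff approximate this sum with the error given in eq.~(\ref{diff}). Once subleading terms are treated in the same way, the difference between the two prescriptions measures the cutoff error, and it does not signal an ambiguity of the series. These statements concern the series at fixed logarithmic order, with parton distributions that satisfy our analyticity assumption. They do not bear on renormalons or on genuine power corrections~\cite{bb}, which have to be assessed separately.

\end{document}
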